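\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\res}{\upharpoonright}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BL}{\mathfrak{BL}}
\newcommand{\Emb}{{\rm Emb}}
\newcommand{\Aut}{{\rm Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Ramsey theorem for Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite dimensional Banach lattices have the approximate Ramsey property and that the automorphism group of the separable
universal homogeneous Banach lattice is extremely amenable. We also show that this group is a L{\'e}vy group, approximated by finite subgroups.
Our argument for the Ramsey property covers other amalgamation classes closed under finite $\ell_\infty$-sums.
\end{abstract}

\maketitle

\section{The theorems}\label{S:theo}

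A topological group is {\em extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point.
For automorphism groups of homogeneous structures, this property is equivalent to a Ramsey statement; see \cite{KPT} for discrete structures and \cite{MT} for
metric ones. It is known to hold for the isometry groups of the Hilbert space \cite{GM}, of $L_p$ with $1\leq p<\infty$ \cite{GP}, and of the Gurarij
space \cite{BLLM}. Later, Tursi \cite{Tu} constructed the counterpart of the Gurarij space among Banach lattices. To our knowledge, it has remained open
whether its automorphism group is extremely amenable, and whether the class of all finite dimensional Banach lattices has the corresponding Ramsey property.
We answer both questions in the affirmative.

All Banach lattices below are real. A {\em morphism} between Banach lattices is a linear map of norm at most $1$ that preserves the lattice operations. An
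{\em embedding} is an isometric morphism, and an {\em automorphism} is an embedding of a lattice onto itself. We write
\[
\Emb(X,Y)
\]
for the set of all embeddings from $X$ to $Y$, with the metric given by the operator norm. Given a coloring of $\Emb(X,Y)$, a set $F\subseteq \Emb(X,Y)$
is {\em $\epsilon$-monochromatic} if there is a color such that each element of $F$ is at distance at most $\epsilon$ from an embedding of that color.

\begin{theorem}\label{T}
Let $d>0$ be a natural number and let $\epsilon>0$. Let $X$ and $Y$ be Banach lattices, and let $F\subseteq \Emb(X,Y)$ be compact.
There is a Banach lattice $Z$ such that, whenever $\Emb(X,Z)$ is colored with $d$ colors, for some $\gamma\in \Emb(Y,Z)$ the set
\[
\{\gamma\circ\alpha\colon \alpha\in F\}
\]
is $\epsilon$-monochromatic. If $Y$ is finite dimensional or separable, then $Z$ can be chosen finite dimensional or separable, respectively.
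\end{theorem}

When $X$ and $Y$ are finite dimensional, we can take $F=\Emb(X,Y)$. This case is the {\em approximate Ramsey property} for finite dimensional Banach lattices.

For a finite subset $D$ of a Banach lattice, let $\langle D\rangle$ be the closed sublattice generated by $D$. By \cite{Tu}, which relies on the metric
Fra{\"\i}ss{\'e} theory of \cite{BY}, there is a separable Banach lattice $\BL$, unique up to lattice isometry, with the following two properties.
\begin{enumerate}
\item[(U)] Each separable Banach lattice embeds into $\BL$.
\item[(H)] For each finite $D\subseteq \BL$, each $\phi\in \Emb(\langle D\rangle, \BL)$ and each $\delta>0$, there is an automorphism $g$ of $\BL$ with
$\|ga-\phi a\|<\delta$ for all $a\in D$.
\end{enumerate}
The group $\Aut(\BL)$ of all automorphisms of $\BL$ is taken with the topology of pointwise convergence in norm.

A topological group is a {\em L{\'e}vy group} if it has an increasing sequence of compact subgroups $G_n$ with dense union such that, for each neighborhood
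$V$ of the identity and all Borel sets $A_n\subseteq G_n$,
\[
\liminf_n \mu_n(A_n)>0 \Longrightarrow \lim_n \mu_n(G_n\cap A_nV)=1,
\]
where $\mu_n$ is the normalized Haar measure on $G_n$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] The group $\Aut(\BL)$ is extremely amenable.
\item[(ii)] The group $\Aut(\BL)$ is a L{\'e}vy group, and the subgroups $G_n$ witnessing this can be chosen finite.
\end{enumerate}
\end{theorem}

By \cite{GM}, point (ii) implies point (i). We give a separate argument for (i), which uses only Theorem~\ref{T} and properties (U) and (H).

Two earlier results are closest to Theorem~\ref{T}.

One is the approximate Ramsey property for finite dimensional normed spaces, due to Barto{\v s}ov{\'a}, L{\'o}pez-Abad, Lupini and Mbombo \cite{BLLM}.
Its proof places a normed space inside $\ell_\infty^n$ and applies the dual Ramsey theorem to a finite net of linear functionals. It depends on the
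compactness of the dual ball and on the Hahn--Banach theorem. Scalar coordinates do not suffice for lattices. For example, the embedding of $\R$ into $\ell_1^2$
sending $1$ to $(1/2,1/2)$ has no left inverse that is a morphism.

The other is due to Ferenczi, L{\'o}pez-Abad, Mbombo and Todorcevic \cite[Section 6]{FLMT}. They proved the approximate Ramsey property for the lattices
$\ell_p^n$ with a fixed $p\in [1,\infty]$. The limits of these classes are $L_p$ and, for $p=\infty$, the Gurarij $M$-space. In each such class there is only one
lattice in each dimension.

We take from \cite{BLLM} the device of listing coordinates by increasing norm and rounding downward to obtain rigid surjections. An exact version of the scheme,
in which passing to a substructure acts on the coordinates of a power by a rigid surjection, is used for partial orders in \cite{SZ}. What we add is that the scalars
can be replaced by a finite iterated amalgam, scaled down to $0$ as one moves away from its root. This removes the need for compactness of the set of
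coordinates and for an extension theorem. In the proof of Theorem~\ref{T2}(ii), we combine the same scaling with ideas from \cite{Pe} and \cite{MT}, namely,
residual finiteness of free products and concentration of measure on $\ell_1$-powers.

Here is the plan of the paper. Section~\ref{S:pow} contains the Ramsey theoretic part of the argument. In Section~\ref{S:am}, we build the amalgams, and in
Section~\ref{S:can}, we read off from them a family of rigid surjections. Theorems~\ref{T} and \ref{T2}(i) are proved in Section~\ref{S:pr}, and
Theorem~\ref{T2}(ii) in Section~\ref{S:levy}. Section~\ref{S:gen}, which is not needed for these proofs, isolates the assumptions on which Theorem~\ref{T} rests.

\section{A Ramsey theorem for powers}\label{S:pow}

In this section, we reduce Theorem~\ref{T} to the problem of finding suitable coordinates. The reduction is Proposition~\ref{P:pow}.

We identify a natural number $n$ with the linearly ordered set $\{0,\dots,n-1\}$. Let $A$ and $B$ be finite linearly ordered sets. A surjection $r\colon B\to A$ is
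{\em rigid} if the function
\[
a\mapsto \min r^{-1}(a)
\]
is increasing. We use the theorem of Graham and Rothschild \cite{GR} in the following form; see \cite{Sol}.

\smallskip

\noindent {Dual Ramsey Theorem.}
{\em Let $d>0$, and let $A$, $B$ be non-empty finite linearly ordered sets with $|A|\leq |B|$. There is $n$ such that, whenever the rigid surjections from $n$ to $A$ are
colored with $d$ colors, for some rigid surjection $t\colon n\to B$ the set
\[
\{ r\circ t\colon r\hbox{ is a rigid surjection from }B\hbox{ to }A\}
\]
is monochromatic.}

\smallskip

For a Banach lattice $T$, let $\ell_\infty^n(T)$ be $T^n$ with the coordinatewise order and the maximum norm.

Let $X$, $Y$ and $T$ be Banach lattices. A {\em system of coordinates} from $X$ to $T$ is a family $(u_a)_{a\in A}$ of morphisms from $X$ to $T$, indexed by a finite linearly
ordered set, at least one member of which is an embedding. Repetitions are allowed. For a surjection $s\colon n\to A$, put
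\begin{equation}\label{E:us}
u_s\colon X\to \ell_\infty^n(T),\quad u_s(x) = (u_{s(0)}(x),\dots,u_{s(n-1)}(x)).
\end{equation}
All coordinates of $u_s$ are morphisms and one of them is an embedding, so $u_s$ is an embedding.

Let $(u_a)_{a\in A}$ and $(v_b)_{b\in B}$ be systems of coordinates from $X$ to $T$ and from $Y$ to $T$, respectively. We call $\alpha\in \Emb(X,Y)$ {\em $\epsilon$-rigid}
with respect to these systems if there is a rigid surjection $r\colon B\to A$ such that
\begin{equation}\label{E:rig}
\| v_b\circ\alpha - u_{r(b)}\|\leq \epsilon\ \hbox{ for all } b\in B.
\end{equation}

\begin{proposition}\label{P:pow}
Let $d>0$ and $\epsilon>0$. Let $(u_a)_{a\in A}$ and $(v_b)_{b\in B}$ be as above, with $|A|\leq |B|$. There is $n$ such that, whenever $\Emb(X,\ell_\infty^n(T))$ is colored with
$d$ colors, for some $\gamma\in \Emb(Y,\ell_\infty^n(T))$ the set
\[
\{\gamma\circ\alpha\colon \alpha\hbox{ is $\epsilon$-rigid}\}
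\]
is $\epsilon$-monochromatic.
\end{proposition}

\begin{proof}
Take $n$ from the Dual Ramsey Theorem for $d$, $A$ and $B$. Given a coloring of $\Emb(X,\ell_\infty^n(T))$, assign to a rigid surjection $s\colon n\to A$ the color of $u_s$.
We get a rigid surjection $t\colon n\to B$ such that the embeddings $u_{r\circ t}$, with $r\colon B\to A$ a rigid surjection, all have one color. Let $\gamma=v_t$, defined as
in \eqref{E:us}. If $\alpha$ and $r$ fulfill \eqref{E:rig}, then
\[
\|\gamma\circ\alpha - u_{r\circ t}\| = \max_{j<n}\| v_{t(j)}\circ\alpha - u_{r(t(j))}\|\leq \epsilon. \qedhere
\]
\end{proof}

\section{Amalgamation}\label{S:am}

The lattice $T$ to which we will apply Proposition~\ref{P:pow} is obtained by amalgamating finitely many copies of $Y$.

\begin{lemma}\label{L:am}
Let $\phi_1\colon X\to Y_1$ and $\phi_2\colon X\to Y_2$ be embeddings. There are a Banach lattice $Z$ and embeddings $\psi_1\colon Y_1\to Z$ and $\psi_2\colon Y_2\to Z$ with
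$\psi_1\circ\phi_1=\psi_2\circ\phi_2$. If $Y_1$ and $Y_2$ are both separable, or both finite dimensional, then $Z$ can be chosen to have the same property.
\end{lemma}

The first sentence of the conclusion is a theorem proved independently by Avil{\'e}s and Tradacete \cite[Theorem 4.4]{AT} and by Tursi \cite[Section 3]{Tu}. The separable case follows
by passing to the closed sublattice generated by $\psi_1(Y_1)\cup\psi_2(Y_2)$. The finite dimensional case is proved in \cite[Section 3]{Tu} for polyhedral norms. We give an argument
for arbitrary norms, based on the same vector lattice.

\begin{proof}[Proof of the finite dimensional case]
As vector lattices, $X=\R^\Omega$ and $Y_i=\R^{\Omega_i}$ for some finite sets $\Omega$, $\Omega_1$, $\Omega_2$. Each coordinate of $\phi_i$ is a non-negative multiple of a coordinate of $X$.
So, after rescaling the coordinates of $Y_i$, there are $\Omega_i'\subseteq \Omega_i$ and $p_i\colon \Omega_i'\to\Omega$ such that $\phi_i(x)$ is equal to $x\circ p_i$ on $\Omega_i'$ and to $0$
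elsewhere. Let $\Theta$ be the disjoint union of $\Omega_1\setminus\Omega_1'$, $\Omega_2\setminus\Omega_2'$ and
\[
\{(\omega_1,\omega_2)\in \Omega_1'\times\Omega_2'\colon p_1(\omega_1)=p_2(\omega_2)\}.
\]
For $y\in Y_i$, let $\psi_i(y)\in \R^\Theta$ take the value $y(\omega_i)$ at $(\omega_1,\omega_2)$, agree with $y$ on $\Omega_i\setminus\Omega_i'$, and vanish on the remaining part of $\Theta$.
The maps $\psi_i$ are linear, they preserve the lattice operations, and $\psi_1\circ\phi_1=\psi_2\circ\phi_2$.

Let $P$ be the set of all positive functionals $f$ on $\R^\Theta$ with $\|f\circ\psi_i\|\leq 1$ for $i=1,2$. It contains a strictly positive functional. It is bounded, since
$1\leq \psi_1(1)+\psi_2(1)$ for the constant functions $1$. Thus,
\[
\|z\| = \sup_{f\in P} f(|z|)
\]
is a lattice norm on $\R^\Theta$, for which $\psi_1$ and $\psi_2$ are morphisms. Let $Z$ be the resulting Banach lattice.

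By symmetry, it remains to see that $\|\psi_1(y)\|\geq \|y\|$ for $y\in Y_1$. Pick a positive functional $f_1$ on $Y_1$ with $\|f_1\|\leq 1$ and $f_1(|y|)=\|y\|$. For $x\in X$, we have
$f_1(\phi_1(x))\leq \|x^+\|=\|\phi_2(x)^+\|$. The Hahn--Banach theorem, applied with the sublinear functional $y'\mapsto \|(y')^+\|$, gives a positive functional $f_2$ on $Y_2$ with $\|f_2\|\leq 1$ and
$f_2\circ\phi_2=f_1\circ\phi_1$. View $f_i$ as a measure on $\Omega_i$. The last equality says that $p_1$ and $p_2$ map $f_1\res\Omega_1'$ and $f_2\res\Omega_2'$ to the same measure $\nu$ on $\Omega$.
Let $f$ be the measure on $\Theta$ that agrees with $f_i$ on $\Omega_i\setminus\Omega_i'$ and is such that
\[
f(\omega_1,\omega_2) = \frac{f_1(\omega_1)f_2(\omega_2)}{\nu(p_1(\omega_1))},
\]
where $0/0=0$. Then $f\circ\psi_i=f_i$ for $i=1,2$. So $f\in P$, and $\|\psi_1(y)\|\geq f_1(|y|)=\|y\|$.
\end{proof}

We will use Lemma~\ref{L:am} as follows. Given embeddings $e\colon X\to T$ and $\alpha\colon X\to Y$, we can {\em enlarge} $T$, that is, replace it with a Banach lattice containing it as a closed sublattice,
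so that some embedding $h\colon Y\to T$ fulfills $h\circ\alpha=e$.

\begin{lemma}\label{L:tree}
Let $k,m>0$ be natural numbers, and let $\alpha_0,\dots,\alpha_{k-1}\in \Emb(X,Y)$. There are a Banach lattice $T$, non-empty finite sets $E_0,\dots,E_m\subseteq \Emb(X,T)$, and embeddings
\[
h_{l,e,j}\colon Y\to T,\ \hbox{ for } 0<l\leq m,\ e\in E_l,\ j<k,
\]
such that
\begin{enumerate}
\item[(i)] $h_{l,e,j}\circ\alpha_j=e$;
\item[(ii)] $h_{l,e,j}\circ\alpha_i\in E_{l-1}$ for each $i<k$.
\end{enumerate}
If $Y$ is finite dimensional or separable, then so is $T$.
\end{lemma}

\begin{proof}
We proceed by downward induction on $l$, starting with $T=Y$ and $E_m=\{\alpha_0\}$. Suppose that $l>0$ and $E_l$ is defined. Enlarging $T$ once for each pair $(e,j)\in E_l\times k$, we obtain embeddings
$h_{l,e,j}$ with (i). Put
\[
E_{l-1} = \{ h_{l,e,j}\circ\alpha_i\colon e\in E_l,\ i,j<k\}.
\]
Then (ii) holds. The last sentence of the lemma follows from Lemma~\ref{L:am}, as $T$ is enlarged finitely many times.
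\end{proof}

\section{Canonical systems of coordinates}\label{S:can}

Throughout this section, we fix $\alpha_0,\dots,\alpha_{k-1}\in\Emb(X,Y)$, a natural number $m>0$, and objects $T$, $E_l$, $h_{l,e,j}$ as in Lemma~\ref{L:tree}. We define two systems of coordinates with respect to which
all the $\alpha_i$ are $(1/m)$-rigid.

Let
\[
A = \{ (l,e)\colon 0\leq l\leq m,\ e\in E_l\}.
\]
Order $A$ linearly in any way in which $(l,e)$ precedes $(l',e')$ whenever $l<l'$. Let $B=A\times k$ be ordered lexicographically, with the coordinate from $A$ compared first.
For $a=(l,e)\in A$ and $j<k$, put
\begin{equation}\label{E:uv}
u_a = \frac{l}{m}\, e\quad\hbox{ and }\quad
v_{(a,j)} = \begin{cases} \frac{l}{m}\, h_{l,e,j}, &\hbox{if } l>0;\\ 0, &\hbox{if } l=0.\end{cases}
\end{equation}
These maps are morphisms, and they are embeddings when $l=m$. So $(u_a)_{a\in A}$ and $(v_b)_{b\in B}$ are systems of coordinates from $X$ to $T$ and from $Y$ to $T$.

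For $i<k$, define $r_i\colon B\to A$ by letting, for $a=(l,e)$,
\begin{equation}\label{E:ri}
r_i(a,j) = \begin{cases} a, &\hbox{if } j=i \hbox{ or } l=0;\\ (l-1,\, h_{l,e,j}\circ\alpha_i), &\hbox{otherwise}.\end{cases}
\end{equation}
The second value belongs to $A$ by Lemma~\ref{L:tree}(ii).

\begin{lemma}\label{L:rig}
Let $i<k$.
\begin{enumerate}
\item[(i)] $r_i$ is a rigid surjection.
\item[(ii)] $\|v_b\circ\alpha_i-u_{r_i(b)}\|\leq 1/m$ for each $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{E:ri} and the choice of the order on $A$, we have $r_i(a,j)\leq a$ for all $j<k$, and $r_i(a,i)=a$. So $a$ is attained by $r_i$ on $\{a\}\times k$, and it is not attained on $\{a'\}\times k$ for any
$a'<a$. It follows that $\min r_i^{-1}(a)$ lies in $\{a\}\times k$, and therefore it increases with $a$.

(ii) Let $b=(a,j)$ with $a=(l,e)$. If $l=0$, then both $v_b$ and $u_{r_i(b)}$ are $0$. If $l>0$ and $j=i$, then $v_b\circ\alpha_i=u_a$ by Lemma~\ref{L:tree}(i). In the remaining case, \eqref{E:uv} and \eqref{E:ri} give
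\[
v_b\circ\alpha_i-u_{r_i(b)} = \Bigl(\frac{l}{m}-\frac{l-1}{m}\Bigr)\, h_{l,e,j}\circ\alpha_i,
\]
and this operator has norm at most $1/m$.
\end{proof}

\section{Proofs of Theorems~\ref{T} and \ref{T2}(i)}\label{S:pr}

\begin{proof}[Proof of Theorem~\ref{T}]
We can assume that $F\not=\emptyset$. Choose $\alpha_0,\dots,\alpha_{k-1}\in F$ so that each element of $F$ is within $\epsilon/2$ of one of them, and choose $m\geq 2/\epsilon$. Let $T$, $(u_a)_{a\in A}$ and $(v_b)_{b\in B}$
be as in Section~\ref{S:can}. By Lemma~\ref{L:rig}, each $\alpha_i$ is $(\epsilon/2)$-rigid. Take $n$ from Proposition~\ref{P:pow} applied with $d$ and $\epsilon/2$, and put
\[
Z=\ell_\infty^n(T).
\]
For each coloring of $\Emb(X,Z)$ with $d$ colors, there is $\gamma\in\Emb(Y,Z)$ such that $\{\gamma\circ\alpha_i\colon i<k\}$ is $(\epsilon/2)$-monochromatic. Since $\|\gamma\|\leq 1$, the set
$\{\gamma\circ\alpha\colon\alpha\in F\}$ is $\epsilon$-monochromatic. By Lemma~\ref{L:tree}, if $Y$ is finite dimensional or separable, then so is $Z$.
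\end{proof}

The passage to extreme amenability is the usual one; compare \cite{MT}.

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
Let $G=\Aut(\BL)$ act continuously on a non-empty compact Hausdorff space $C$. Fix a finite set $S\subseteq G$ containing the identity, a continuous function $f$ from $C$ to a finite dimensional normed space,
and $\epsilon>0$. By compactness of $C$, it suffices to find $c\in C$ with
\begin{equation}\label{E:fix}
\|f(gc)-f(c)\|\leq 3\epsilon\ \hbox{ for all } g\in S.
\end{equation}

Pick $c_0\in C$ and put $\Phi(g)=f(g^{-1}c_0)$. There is a neighborhood $V$ of the identity in $G$ with $\|f(vc)-f(c)\|\leq\epsilon$ for all $v\in V$ and $c\in C$. So there are a finite subset $D$ of the unit ball of $\BL$
and $\delta>0$ such that, for $g,g'\in G$,
\begin{equation}\label{E:uc}
\max_{a\in D}\|ga-g'a\|\leq 3\delta \Longrightarrow \|\Phi(g)-\Phi(g')\|\leq\epsilon.
\end{equation}
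Partition $f(C)$ into finitely many, say $d$, sets of diameter at most $\epsilon$. Let
\[
D'=\bigcup_{g\in S}g^{-1}D,\quad X=\langle D\rangle,\quad Y=\langle D'\rangle,\quad F=\{g^{-1}\res X\colon g\in S\}.
\]
Apply Theorem~\ref{T} to $d$, $\delta$, $X$, $Y$ and $F$ to get a separable $Z$. By (U), we can assume that $Z\subseteq\BL$. By (H), for each $\phi\in\Emb(X,Z)$, we can pick $g_\phi\in G$ that is within $\delta$ of $\phi$
at each point of $D$. Color $\phi$ with the element of the partition containing $\Phi(g_\phi)$.

We obtain $\gamma\in\Emb(Y,Z)$ and an element $Q$ of the partition such that, for each $g\in S$, the embedding $\gamma\circ g^{-1}\res X$ is within $\delta$ of some $\phi$ with $\Phi(g_\phi)\in Q$. By (H), there is $h\in G$ that is
within $\delta$ of $\gamma$ at each point of $D'$. For $g$ and $\phi$ as above and $a\in D$, we have $\|hg^{-1}a-g_\phi a\|\leq 3\delta$. Thus, by \eqref{E:uc}, the point
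\[
\Phi(hg^{-1})=f(gh^{-1}c_0)
\]
is within $\epsilon$ of $Q$ for each $g\in S$. So \eqref{E:fix} holds for $c=h^{-1}c_0$.
\end{proof}

\section{Finite groups of automorphisms}\label{S:levy}

To prove Theorem~\ref{T2}(ii), we rebuild $\BL$ together with a dense locally finite group of its automorphisms. All actions in this section are by automorphisms of Banach lattices. The main step is the next lemma. In it, as in
Section~\ref{S:can}, we scale a tree of copies of $Y$ down to $0$.

\begin{lemma}\label{L:ext}
Let $X_0\subseteq X\subseteq Y$ be separable Banach lattices, each a closed sublattice of the next. Let a finite group $H$ act on $X$, let $\phi\in\Emb(X_0,Y)$, and let $\epsilon>0$. There are a separable Banach lattice $Z$, an embedding
$\iota\colon Y\to Z$, a finite group $K\supseteq H$ acting on $Z$, and $t\in K$ such that
\begin{enumerate}
\item[(i)] $h\,\iota(x)=\iota(hx)$ for $h\in H$ and $x\in X$;
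\item[(ii)] $\|t\,\iota(x)-\iota(\phi(x))\|\leq\epsilon\|x\|$ for $x\in X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free product of $H$ and an infinite cyclic group with a generator $\tau$. Consider the Bass--Serre tree \cite{Se} whose vertices are the cosets $gH$ and which has, for each $g\in\Gamma$, an edge joining $gH$ to $g\tau H$.
This tree is locally finite. Let $|g|$ be the distance in it from $H$ to $gH$. Note that $|gh|=|g|$ for $h\in H$, and that $|g\tau|$ and $|g|$ differ by $1$. Fix a natural number $m\geq 1/\epsilon$, and let $\Gamma_m$ be the finite set
$\{g\in\Gamma\colon |g|\leq m\}$.

We first find a separable Banach lattice $T$ and embeddings $\iota_g\colon Y\to T$, for $g\in\Gamma_m$, such that
\begin{enumerate}
\item[(a)] $\iota_{gh}(x)=\iota_g(hx)$ for $g\in\Gamma_m$, $h\in H$ and $x\in X$;
\item[(b)] $\iota_{g\tau}(x)=\iota_g(\phi(x))$ for $g, g\tau\in\Gamma_m$ and $x\in X_0$.
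\end{enumerate}
Enlarging $X$ once for each $h\in H$, we get a separable $W\supseteq X$ and embeddings $j_h\colon Y\to W$ with $j_h(x)=hx$ for $x\in X$. For each coset contained in $\Gamma_m$, we fix a representative $g_0$, choose an embedding
$w\colon W\to T$, and put
\[
\iota_{g_0h}=w\circ j_h\ \hbox{ for } h\in H.
\]
Condition (a) holds for any choice of $w$. To ensure (b), we treat the cosets in the order of increasing distance from $H$, starting with $T=W$ and the identity map. Each new coset $g_0H$ is joined to the earlier ones by exactly one edge.
Let this edge correspond to $g\in\Gamma$. If $g\tau=g_0h$ with $h\in H$, then (b) for this edge reads $w\circ j_h\res X_0=\iota_g\circ\phi$. If $g=g_0h$, it reads $w\circ j_h\circ\phi=\iota_{g\tau}\res X_0$. In either case, the right-hand side
is an embedding that is already defined, and Lemma~\ref{L:am} provides $w$ after enlarging $T$.

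The group $\Gamma$ is residually finite, being a free product of residually finite groups. So there is a homomorphism $\pi$ from $\Gamma$ to a finite group $K$ that is injective on $\Gamma_m$. We identify $H$ with $\pi(H)$ and put $t=\pi(\tau)$.
Let $Z$ be the lattice of all functions from $K$ to $T$ with the maximum norm, and let $K$ act on $Z$ by
\[
(kz)(k')=z(k'k).
\]
For $y\in Y$, define $\iota(y)\in Z$ to be $0$ outside of $\pi(\Gamma_m)$ and, for $g\in\Gamma_m$, put
\begin{equation}\label{E:iota}
\iota(y)(\pi(g)) = \Bigl(1-\frac{|g|}{m}\Bigr)\,\iota_g(y).
\end{equation}
Each coordinate of $\iota$ is a morphism, and the one at the identity of $K$ is an embedding. So $\iota$ is an embedding.

Point (i) follows from (a) and \eqref{E:iota}, since $\Gamma_mH=\Gamma_m$ and $|gh|=|g|$.

To see (ii), let $x\in X_0$ and $k\in K$. We need to compare $\iota(x)(kt)$ with $\iota(\phi(x))(k)$. If one of them is non-zero, then $k=\pi(g)$ for some $g$ with $|g\tau|<m$ or $|g|<m$. In both cases, $g, g\tau\in\Gamma_m$. So, by (b) and \eqref{E:iota},
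\[
\iota(x)(kt)-\iota(\phi(x))(k) = \frac{|g|-|g\tau|}{m}\,\iota_g(\phi(x)),
\]
and the norm of this vector is $\|x\|/m$.
\end{proof}

We also need concentration of measure for the Hamming metric; see \cite{Mc}. Let $K$ be a finite set. Let $\mu$ be the uniform probability measure on $K^N$, and let $\rho(g,g')$ be the fraction of coordinates on which $g$ and $g'$ differ. Then, for non-empty
$A\subseteq K^N$ and $\delta>0$,
\begin{equation}\label{E:conc}
\mu(A)\,\mu(\{g\colon\rho(g,A)\geq\delta\})\leq \exp(-\delta^2N/2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
We construct separable Banach lattices $X_0\subseteq X_1\subseteq\cdots$, countable dense sets $D_n\subseteq X_n$, and finite groups $K_0\subseteq K_1\subseteq\cdots$. The group $K_n$ acts on $X_n$, and its action on $X_{n+1}$ extends this one.
Let $X_0=\BL$, and let $K_0$ be trivial.

A {\em task} is a triple $(\vec a,\vec b,\eta)$, where $\vec a$ and $\vec b$ are finite sequences of equal length of elements of $\bigcup_nD_n$ and $\eta>0$ is rational. By the usual bookkeeping, we consider one task at each stage, and each task is
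considered at some stage $n$ at which $\vec a$ and $\vec b$ lie in $X_n$.

Suppose that $(\vec a,\vec b,\eta)$ is considered at stage $n$. We call it {\em solvable} if there are a separable $Y\supseteq X_n$ and an embedding $\phi\colon\langle\vec a\rangle\to Y$ with $\|\phi(a_i)-b_i\|<\eta$ for all $i$. In this case, Lemma~\ref{L:ext},
applied with a small enough $\epsilon$, gives a separable $Z\supseteq X_n$ and a finite group $K\supseteq K_n$ acting on $Z$, so that the action of $K_n$ on $X_n$ is extended and, for some $t\in K$,
\begin{equation}\label{E:task}
\|ta_i-b_i\|<\eta\ \hbox{ for all } i.
\end{equation}
If the task is not solvable, let $Z=X_n$ and $K=K_n$. In both cases, put $N=n+1$, and let $X_{n+1}$ be $Z^N$ with the coordinatewise order and the norm
\[
\|(z_0,\dots,z_{N-1})\|=\frac1N\sum_{j<N}\|z_j\|.
\]
Let $K_{n+1}=K^N$ act on $X_{n+1}$ coordinatewise. We identify $Z$ and $K$ with the diagonals of $X_{n+1}$ and $K_{n+1}$. Note that
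\begin{equation}\label{E:lip}
\|gx-g'x\|\leq 2\rho(g,g')\|x\|\ \hbox{ for } g,g'\in K_{n+1}\hbox{ and } x\in X_n.
\end{equation}

Let $X$ be the completion of $\bigcup_nX_n$. Each $K_n$ acts on $X$. Let $G_n$ be its image in $\Aut(X)$.

We check that (H) holds for $X$, with automorphisms taken from $\bigcup_nG_n$. Let $\vec a$ be a finite sequence in $X$, let $\psi\colon\langle\vec a\rangle\to X$ be an embedding, and let $\eta>0$ be rational. By Lemma~\ref{L:am}, $\psi$ extends to an
embedding $\psi'$ of $X$ into a separable $Y\supseteq X$. Choose $a_i',b_i'\in\bigcup_nD_n$ with $\|a_i'-a_i\|<\eta$ and $\|b_i'-\psi(a_i)\|<\eta$. Then $\|\psi'(a_i')-b_i'\|<2\eta$, so the task $(\vec a',\vec b',2\eta)$ is solvable at the stage at which it is considered.
By \eqref{E:task}, some $t\in\bigcup_nG_n$ fulfills $\|ta_i'-b_i'\|<2\eta$, and hence $\|ta_i-\psi(a_i)\|<4\eta$, for all $i$.

Since $X$ is separable and contains $\BL$, it also has (U). So $X$ is lattice isometric to $\BL$. Taking $\psi$ above to be the restriction of an automorphism, we see that $\bigcup_nG_n$ is dense in $\Aut(X)$.

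Finally, let $V$ be a neighborhood of the identity in $\Aut(X)$. There are $n_0$, a finite subset $D$ of the unit ball of $X_{n_0}$, and $\delta>0$ such that $V$ contains each automorphism moving every point of $D$ by less than $2\delta$. Let $n>n_0$, let $A_n\subseteq G_n$ be
non-empty, and let $A$ be the preimage of $A_n$ in $K_n$. By \eqref{E:lip}, each $g\in K_n$ with $\rho(g,A)<\delta$ is mapped into $A_nV$. The uniform measure on $K_n$ is mapped to the Haar measure $\mu_n$ on $G_n$, and $K_n$ is a power with $n$ coordinates. So \eqref{E:conc} gives
\[
\mu_n(A_n)\bigl(1-\mu_n(G_n\cap A_nV)\bigr)\leq\exp(-\delta^2n/2),
\]
and the conclusion follows.
\end{proof}

\section{On the scope of the proof of Theorem~\ref{T}}\label{S:gen}

The lattice operations entered the proof of Theorem~\ref{T} only through Lemma~\ref{L:am}. We record here what the rest of that proof uses.

Consider a category $\mathcal C$ whose objects are Banach spaces, possibly with additional structure, and whose morphisms are linear maps of norm at most $1$. Suppose that some morphisms are designated as embeddings, and that these are closed under composition.
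We say that $\mathcal C$ is {\em admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] If $\phi$ is a morphism and $0\leq\lambda\leq1$, then $\lambda\phi$ is a morphism.
\item[(b)] For each object $T$ and each $n>0$, there is an object with the underlying space $\ell_\infty^n(T)$ such that, for all morphisms $\phi_0,\dots,\phi_{n-1}$ from $X$ to $T$, the map $(\phi_0,\dots,\phi_{n-1})$ is a morphism from $X$ to it. This map is an embedding
if one of the $\phi_j$ is.
\item[(c)] Any two embeddings with a common domain can be amalgamated by embeddings.
\end{enumerate}

Condition (b) is what is used in Proposition~\ref{P:pow}, condition (c) in Lemma~\ref{L:tree}, and condition (a) in \eqref{E:uv}. Thus, we have proved the following result.

\begin{proposition}\label{P:gen}
Let $\mathcal C$ be admissible. Let $d>0$ and $\epsilon>0$, let $X$ and $Y$ be objects of $\mathcal C$, and let $F$ be a compact set of embeddings from $X$ to $Y$. There is an object $Z$ of $\mathcal C$ such that, whenever the embeddings from $X$ to $Z$ are colored with $d$ colors,
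$\{\gamma\circ\alpha\colon\alpha\in F\}$ is $\epsilon$-monochromatic for some embedding $\gamma\colon Y\to Z$.
\end{proposition}

Finite dimensional normed spaces form an admissible category, and so do the lattices $\ell_\infty^n$. For these, Proposition~\ref{P:gen} gives back the approximate Ramsey properties proved in \cite{BLLM} and in \cite[Section 6]{FLMT}. It does not give the results of \cite{FLMT} on
$\ell_p^n$ with $p<\infty$, as condition (b) fails there.

For a further example, fix $1<q<\infty$. A finite dimensional Banach lattice $X=\R^\Omega$ is {\em $q$-convex with constant $1$} if
\[
x\mapsto\bigl\|\,|x|^{1/q}\bigr\|^q
\]
is a norm. Let $X_{(q)}$ be $\R^\Omega$ with this norm. Each finite dimensional Banach lattice $Y$ is of the form $X_{(q)}$, with $X$ normed by $x\mapsto\|\,|x|^q\|_Y^{1/q}$. Raising the entries of a matrix to the power $q$ is a bijection from $\Emb(X,X')$ to
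$\Emb(X_{(q)},X'_{(q)})$. It respects composition, since each row of the matrix of an embedding has at most one non-zero entry. So Lemma~\ref{L:am} gives (c) for these lattices, while (a) and (b) are clear. Proposition~\ref{P:gen} now yields the following.

\begin{proposition}
For each $1<q<\infty$, the class of finite dimensional Banach lattices that are $q$-convex with constant $1$ has the approximate Ramsey property.
\end{proposition}

\end{document}
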